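\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\I}[1]{\mathcal I_{#1}^{<\omega}}
\newcommand{\CC}{C_3.\underline{2}}
\DeclareMathOperator{\Inv}{Inv}

\title{Obstructions to inversion in tournaments,\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent\textbf{R\'esum\'e.}
Belkhechine, Bouaziz, Boudabbous et Pouzet ont d\'eduit du th\'eor\`eme de Higman
qu'il n'existe qu'un nombre fini de tournois minimaux d'indice d'inversion
strictement sup\'erieur \`a $m$. Nous montrons que le principe des tiroirs suffit
et fournit une majoration explicite de leur taille. Pour $m=1$, nous retrouvons
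les cinq obstructions sans les th\'eor\`emes de Gallai et de Latka.

\medskip
\noindent\textbf{Abstract.}
Belkhechine, Bouaziz, Boudabbous and Pouzet deduced from Higman's theorem that
there are only finitely many minimal tournaments of inversion index greater
than $m$. We show that one application of the pigeonhole principle suffices.
The proof limits the size of these obstructions explicitly, and a short
refinement lowers the limit to $4^{(2m+3)^2}$ vertices. For $m=1$ we recover the
five obstructions without the theorems of Gallai and Latka.
\end{quote}

\section*{Abridged version}

To \emph{invert} a set of vertices of a tournament $T$ is to reverse every arc
inside it. The \emph{index} $i(T)$ counts the inversions needed to make $T$
acyclic, and $\I m$ is the class of finite tournaments of index at most $m$.
The \emph{bounds}, or obstructions, of this class are the minimal finite
tournaments outside it. The subject of this note is the finiteness theorem of
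Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP}.

\begin{theorem}\label{main}
For every $m\in\mathbb N$, there are finitely many isomorphism types of bounds
of $\I m$.
\end{theorem}

The proof in \cite{BBBP} combines a criterion of Pouzet \cite{P} with Higman's
theorem on words \cite{H}. The shortest version of it that we know runs as
follows. A bound has index at most $m+2$, so it is encoded by a word over
$\F^{m+2}$. Non-isomorphic bounds give words that are incomparable in the subword
order, and by Higman's theorem this order has no infinite antichain. All the
finiteness comes from that last theorem, whose usual proof constructs a minimal
bad infinite sequence, and no estimate of size results. Bang-Jensen, da Silva and
Havet \cite{BSH} asked for one. Alon, Powierski, Savery, Scott and Wilmer
\cite{APSSW} report that none is known for $m\geq2$, and we know of no later one.

We keep the encoding and remove well-quasi-ordering altogether, by working inside
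a single bound $T$. For each vertex $x$, we choose $m$ inversions that make $T-x$
acyclic, and record which labels they produce to the left and to the right of $x$.
If two vertices had the same record, their two solutions could be spliced into a
solution for $T$. So $T$ has no more vertices than there are records. The complete
proof consists of Lemma~\ref{two} and the three paragraphs before
Theorem~\ref{finite}, and it quotes no outside result.

Several ingredients are borrowed. The vector notation comes from \cite{BBBP}, and
Lemma~\ref{two} can be found in \cite{BSH}. Labels that combine a known family of
inversions with a sought one also underlie the recognition algorithm of
\cite{APSSW}. Splicing two objects that carry the same information across a cut is
a standard device of automata theory. The closest effective results we know are
those of Alecu, Kant\'e, Lozin and Zamaraev \cite{AKLZ} on obstructions to bounded
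lettericity of graphs. They give one proof through monadic second-order logic and
the pumping lemma, and another by an induction on factors of words.

There are two complements, neither of which is needed for Theorem~\ref{main}.
Proposition~\ref{size} shortens the records and shows that a bound has at most
$4^{(2m+3)^2}$ vertices. Theorem~\ref{five} gives the five bounds of $\I1$. In
\cite{BBBP} this list is derived from Gallai's decomposition \cite{G} and Latka's
classification \cite{L} of the indecomposable tournaments omitting $V_5$. We
obtain it by deleting one vertex and putting it back.

\section{Terminology}

All tournaments are finite. We write $u\to v$, and say that $u$ \emph{dominates}
$v$, when $(u,v)$ is an arc. An arrow between sets means that every vertex of the
first dominates every vertex of the second. Deleting a vertex $x$ from $T$ leaves
$T-x$, and reversing all arcs gives the \emph{dual} $T^\star$. We say that $T$
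\emph{omits} $S$ if no subtournament of $T$ is isomorphic to $S$. A tournament is
\emph{strong} if each vertex can be reached from every other by a directed path.
It is \emph{acyclic} if it has no $3$-cycle, that is, if $\to$ is a strict linear
order. The acyclic tournament $0<1<\dots<n-1$ is denoted by $\underline n$.
Finally, $p\cdot q$ is the usual scalar product over the two-element field $\F$.

\section{Inversion and inversion index}

Let $T$ be a tournament on $V$. Inverting subsets $X_0,\dots,X_{m-1}$ of $V$ in
turn produces a tournament $\Inv(T,(X_i)_{i<m})$. We write it $T^f$, where
$f\colon V\to\F^m$ has the indicator function of $X_i$ as its $i$th coordinate.
The arc between $u$ and $v$ is reversed in $T^f$ exactly when $f(u)\cdot f(v)=1$.
So $i(T)\leq m$ means that $T^f$ is acyclic for some $f\colon V\to\F^m$. The index
is invariant under duality and cannot grow on passing to a subtournament. A
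\emph{bound} of $\I m$ is a tournament $T$ with $i(T)>m$ and $i(T-x)\leq m$ for
every vertex $x$.

Let $N$ be the set of vertices dominating a vertex $x$. Inverting $N\cup\{x\}$ and
then $N$ makes $x$ a source and leaves $T-x$ as it was. Any inversions that make
$T-x$ acyclic then make the whole tournament acyclic. Hence:

\begin{lemma}\label{two}
$i(T)\leq i(T-x)+2$ for every vertex $x$ of $T$.
\end{lemma}

\section{Classes of tournaments of bounded index}

We prove Theorem~\ref{main}. Let $T$ be a bound of $\I m$, with vertex set $V$. By
Lemma~\ref{two}, there is $g\colon V\to\F^{m+2}$ such that $T^g$ is a linear order
$<$. For every map $f$ with values in $\F^m$ and all $u<v$ in its domain,
\begin{equation}\label{arc}
u\to v \text{ after inversion by } f
\quad\Longleftrightarrow\quad g(u)\cdot g(v)+f(u)\cdot f(v)=0 .
\end{equation}
For each $x\in V$, choose $f_x\colon V\setminus\{x\}\to\F^m$ such that
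$S_x:=(T-x)^{f_x}$ is acyclic. Give each $u\neq x$ the \emph{label}
$\ell_x(u):=(g(u),f_x(u))$. The \emph{record} of $x$ is the pair of sets
\[
L_x:=\{\ell_x(u):u<x\},\qquad R_x:=\{\ell_x(u):u>x\}.
\]

Suppose that two vertices $x<y$ have the same record. Cut $V$ into an initial
segment $A$ containing $x$ and a final segment $B$ containing $y$, and put
\[
f:=f_y \text{ on } A,\qquad f:=f_x \text{ on } B.
\]
Since $i(T)>m$, there is a $3$-cycle in $T^f$. As $T^f$ agrees with $S_y$ on $A$
and with $S_x$ on $B$, this cycle has two vertices $a,b$ on one side of the cut
and its third vertex $c$ on the other.
\begin{itemize}
\item If $c\in B$, then $\ell_x(c)\in R_x=R_y$, so $\ell_x(c)=\ell_y(c')$ for some
$c'>y$. Both $c$ and $c'$ come after $a$ and $b$. By \eqref{arc}, $\{a,b,c'\}$ is
a $3$-cycle of $S_y$.
\item If $c\in A$, then $\ell_y(c)\in L_y=L_x$, so $\ell_y(c)=\ell_x(c')$ for some
$c'<x$. Both $c$ and $c'$ come before $a$ and $b$. By \eqref{arc}, $\{a,b,c'\}$ is
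a $3$-cycle of $S_x$.
\end{itemize}

Both cases are impossible, so distinct vertices have distinct records. There are
$4^{m+1}$ possible labels, and a record is a pair of sets of labels. Thus:

\begin{theorem}\label{finite}
Every bound of $\I m$ has at most $4^{4^{m+1}}$ vertices. In particular, these
bounds fall into finitely many isomorphism types.
\end{theorem}

This establishes Theorem~\ref{main}. To improve the estimate, we record only a
well-chosen basis on each side. Append a coordinate equal to $1$ to every label.
Labels now lie in $\F^d$, where $d:=2m+3$, and \eqref{arc} says that the earlier
of two vertices dominates the later one exactly when their labels have scalar
product $1$.

Fix $x$. For $u<x$, let $N(u)$ be the set of $v>x$ that $u$ dominates in $S_x$.
These sets are nested because $S_x$ is acyclic, so the distinct nonempty ones have
linearly independent indicator functions. The indicator of $N(u)$ is
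$v\mapsto\ell_x(u)\cdot\ell_x(v)$, which depends linearly on $\ell_x(u)$. Choosing
one $u$ for each of these nonempty sets therefore gives independent labels. Extend
them to a basis $L'_x\subseteq L_x$ of the span $\langle L_x\rangle$. By
construction, every nonzero linear form on $\langle R_x\rangle$ given by the scalar
product with an element of $L_x$ is also given by an element of $L'_x$. Exchanging
left and right, and using in-neighbours, we get a basis $R'_x\subseteq R_x$ of
$\langle R_x\rangle$ with the corresponding property.

Suppose that $x<y$ and $(L'_x,R'_x)=(L'_y,R'_y)$. Define $A,B,f$ and the $3$-cycle
$\{a,b,c\}$ as before. If $c\in B$, then $\ell_y(a)$ and $\ell_y(b)$ belong to
$\langle L_y\rangle=\langle L_x\rangle$. The form given by $\ell_x(c)$ on this
space is nonzero, since $a$ or $b$ dominates $c$ in $T^f$. Hence it is also given
by an element of $R'_x=R'_y$, that is, by some $\ell_y(c')$ with $c'>y$. Again
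$\{a,b,c'\}$ is a $3$-cycle of $S_y$, which is impossible. The case $c\in A$ is
symmetric. So $x\mapsto(L'_x,R'_x)$ is injective. An independent subset of $\F^d$
can be listed and padded with zeros to a $d$-tuple, so there are at most $2^{d^2}$
such subsets. Thus:

\begin{proposition}\label{size}
Every bound of $\I m$ has at most $4^{(2m+3)^2}$ vertices.
\end{proposition}

The \emph{$k$-inversion-critical} tournaments of \cite{BSH} are the bounds of
$\I{k-1}$ that have index $k$. They therefore have at most $4^{(2k+1)^2}$ vertices,
which gives the estimate asked for there. We do not claim that it is close to
optimal. The argument of \cite{BBBP} also applies to arbitrary hereditary
subclasses of $\I m$, which we do not treat. For those, no estimate in terms of
$m$ alone can exist: consider the acyclic tournaments with at most $n$ vertices.

\section{Tournaments of index at most one}

We first describe the five tournaments of \cite{BBBP}, with a notation for
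exhibiting copies of them.
\begin{itemize}
\item $D_5:=\Inv(\underline5,(\{1,3\},\{0,4\}))$. A copy $D_5(s,t;c_1,c_2,c_3)$
consists of a $3$-cycle $C=\{c_1,c_2,c_3\}$ and two vertices with
$s\to t\to C\to s$.
\item $T_5:=\Inv(\underline5,(\{0,2,4\},\{1,3\}))$. In a copy
$T_5(t_1,\dots,t_5)$, each vertex dominates the next two, cyclically.
\item $V_5:=\Inv(\underline5,(\{0,4\},\{2,4\}))$. In a copy
$V_5(w;t_1,t_2,t_3,t_4)$, we have $t_i\to t_j$ for $i<j$, and
$\{t_2,t_4\}\to w\to\{t_1,t_3\}$.
\item $B_6:=\Inv(\underline6,(\{0,3,4\},\{1,4,5\}))$. The vertices $0,\dots,5$ have
out-neighbourhoods $\{1,2,5\}$, $\{2,3\}$, $\{3,4,5\}$, $\{0,5\}$, $\{0,1,3\}$,
$\{1,4\}$. In a copy $B_6(t_0,\dots,t_5)$, the vertex $t_i$ plays the role of $i$.
\item $\CC$ consists of two $3$-cycles, the first dominating the second.
\end{itemize}
All five are isomorphic to their duals. For $B_6$, the cyclic permutation
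$\tau:=(0\,1\,4\,3\,2\,5)$ reverses every arc; for the others it is clear from the
descriptions.

Suppose that inverting a set $X$ makes one of them acyclic. Then $X$ contains
exactly two vertices of each of its $3$-cycles. In $D_5$, some $c_i$ is in $X$ and
some $c_j$ is not, so the condition fails for $\{s,t,c_i\}$ or $\{s,t,c_j\}$. In
$T_5$, there are five $3$-cycles and each vertex is on three, so $3|X|=10$. In
$B_6$, the cycles $\{0,2,4\}$ and $\{1,3,5\}$ give two vertices outside $X$, whereas
every arc is on a $3$-cycle. In $V_5$, the condition forces $X$ to be
$\{t_1,t_2,t_3,t_4\}$, $\{w,t_1,t_3\}$ or $\{w,t_2,t_4\}$, and the inversion creates
the cycle $\{w,t_2,t_3\}$, $\{t_1,t_2,t_3\}$ or $\{t_2,t_3,t_4\}$ respectively. In
$\CC$, take an arc $x\to y$ of the first cycle with $x\in X$ and $y\notin X$, and a
vertex $z\in X$ of the second; the inversion creates the cycle $\{x,y,z\}$. Hence:

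\begin{lemma}\label{outside}
None of $D_5$, $T_5$, $V_5$, $B_6$, $\CC$ belongs to $\I1$.
\end{lemma}

Next we give a sufficient condition for membership. Let $T$ be strong and omit
$D_5$, $T_5$ and $V_5$. Suppose that it has an arc $b\to a$ such that the other
vertices split into sets $U$ and $Y$ with $b\to U\to a$ and $a\to Y\to b$. Then
$Y\neq\emptyset$, since $a$ is not a sink. In $T':=\Inv(T,U\cup\{a,b\})$, the vertex
$a$ is a source and $b$ is a sink. So a $3$-cycle $C$ of $T'$ would lie in
$U\cup Y$. Writing $u,u'$ for vertices of $U$ and $y,y'$ for vertices of $Y$, we
rule out four cases.
\begin{enumerate}
\item If $C\subseteq Y$, then $T$ contains $D_5(b,a;C)$.
\item If $C$ is $u\to y\to y'\to u$, then $T$ contains $T_5(b,u,a,y,y')$.
\item If $C$ is $u\to u'\to y\to u$, then $u'\to u$ in $T$, and $T$ contains
$V_5(y;b,u',u,a)$.
\item If $C\subseteq U$, pick $y\in Y$. If $y\to C$ or $C\to y$, then $T$ contains
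$D_5(a,y;C)$ or $D_5(y,b;C)$ respectively. Otherwise, going round $C$ in $T'$, we
meet an arc $u\to u'$ with $y\to u$ and $u'\to y$, and case 3 applies.
\end{enumerate}
So $T'$ is acyclic. In other words:

\begin{lemma}\label{pair}
Let $T$ be a strong tournament omitting $D_5$, $T_5$ and $V_5$. If two of its
vertices have no common in-neighbour and no common out-neighbour, then
$i(T)\leq1$.
\end{lemma}

Now suppose that a bound $T$ of $\I1$ is isomorphic to none of the five. By
minimality and Lemma~\ref{outside}, it omits them all. It has no source or sink,
since deleting one would not change the index. Hence it is strong: otherwise its
first and last strong components would both contain $3$-cycles, giving $\CC$. It
has at least four vertices, because smaller tournaments have index at most one. We
use the classical fact that a strong tournament on $n\geq3$ vertices has a directed
cycle of every length from $3$ to $n$ (see \cite{M}). A cycle of length $n-1$ gives
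a vertex $v$ such that $T-v$ is strong.

Choose $X$ such that $\Inv(T-v,X)$ is a linear order $\prec$, and let $Y$ be the
complement of $X$ in $T-v$. The arcs of $T-v$ follow $\prec$, except for those
inside $X$. The first vertex $a$ and the last vertex $b$ are in $X$, as $T-v$ has no
source or sink. Consequently $b\to a$, $b\to X\setminus\{a,b\}\to a$ and
$a\to Y\to b$. By Lemma~\ref{pair}, $v$ must be a common in-neighbour or a common
out-neighbour of $a$ and $b$. By duality, we may assume that $v\to\{a,b\}$. Split
$X=Z\cup Q$ and $Y=P\cup R$ so that
\[
Q\cup R\ \to\ v\ \to\ Z\cup P .
\]
With lower-case letters denoting elements of the corresponding sets, each of the
following patterns is excluded by the copy in $T$ written beside it.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
q\prec p & V_5(b;q,v,a,p) & p\prec z\prec q & V_5(p;q,v,z,a)\\
r\prec q & D_5(a,r;b,q,v) & p\prec z\prec r & D_5(r,v;a,p,z)\\
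r\prec p & V_5(a;r,v,p,b) & q\prec z\prec r & T_5(b,z,q,r,v)\\
p\prec q\prec r & B_6(v,a,p,r,q,b) & \multicolumn{2}{c}{}
\end{array}
\]

We have $P\cup R\neq\emptyset$ because $T-v$ is strong, and $Q\cup R\neq\emptyset$
because $v$ is not a source. Also $P\cup Q\neq\emptyset$, for otherwise inverting
$X\cup\{v\}$ would make $T$ acyclic, with sink $v$. Together with the left half of
the table, this shows that exactly two of $P,Q,R$ are nonempty and that
$P\prec Q\prec R$. By the right half, no vertex of $Z$ lies between vertices from
two different ones of these sets. As two of them are nonempty, no vertex of $Z$
lies between any two vertices of their union. So $T-v$ is divided into consecutive
blocks
\[
Z_1\prec P\prec Q\prec R\prec Z_2,\qquad Z=Z_1\cup Z_2 .
\]
Each block is contained in $X$ or in $Y$, so it is acyclic, and it stays acyclic if
inverted as a whole. After the inversion shown below, each term of the list on the
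right dominates all later terms.
\[
\begin{array}{c|c|c}
\text{empty block}&\text{set inverted in }T&\text{resulting order}\\ \hline
P & R\cup Z_2\cup\{v\} & Z_2,\ Q,\ v,\ Z_1,\ R\\
Q & Z_1\cup P\cup R & R,\ v,\ P,\ Z_2,\ Z_1\\
R & P\cup Q\cup Z_2 & Q,\ v,\ Z_2,\ Z_1,\ P
\end{array}
\]
Thus $i(T)\leq1$, a contradiction. Every bound is therefore one of the five.

Conversely, each of the five contains a bound, by Lemma~\ref{outside}. Since no
bound has fewer than five vertices, $D_5$, $T_5$ and $V_5$ are bounds. Deleting a
vertex of $\CC$ leaves one $3$-cycle, and reversing an arc of that cycle gives an
acyclic tournament. Finally, $\Inv(B_6-0,\{1,4,5\})$ is acyclic, and the powers of
$\tau$ show that every $B_6-x$ is isomorphic to $B_6-0$ or to its dual. We have
recovered the list of \cite{BBBP}:

\begin{theorem}\label{five}
A tournament is a bound of $\I1$ if and only if it is isomorphic to $D_5$, $T_5$,
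$V_5$, $B_6$ or $\CC$. Hence $i(T)\leq1$ if and only if $T$ omits these five
tournaments.
\end{theorem}

\end{document}
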